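\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak{S}}

\title{\bf Gaussian tensor expectation values and meanders:\\ a solution for one permutation, hardness for two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bonzom and Combes introduced tensor invariants labeled by one or two permutations, whose large $N$ Gaussian expectation values count meandric systems. For one permutation they reduced the calculation to stabilized-interval-free (SIF) permutations, whose values remained unknown in general. We prove a factorization theorem which applies to every permutation, SIF or not: once a single arch is chosen, the remaining choices form a Cartesian product indexed by intervals. This gives a recursion which evaluates the expectation value for any $\sigma\in\Sym_n$, and decides whether it vanishes, in $O(n^5)$ operations. We deduce that the maximum over SIF permutations is the Motzkin number, and that each fixed order of the $1/N$ expansion is computable in polynomial time. For two arbitrary permutations, in contrast, we prove that non-vanishing is NP-complete and evaluation is \#P-complete.
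\end{abstract}

\section*{Introduction}

Gurau's universality theorem \cite{Gurau} reduces the large $N$ limit of many random tensor models to Gaussian expectation values. Each of these counts the dominant Wick pairings of an edge-colored graph, and the count is seldom known outside the melonic family.

Bonzom and Combes \cite{BC} studied the rank four invariants with one face of colors $(12)$ and one face of colors $(34)$. They are labeled by two permutations $\sigma_\circ,\sigma_\bullet\in\Sym_n$, and the large $N$ coefficient $m(\sigma_\circ,\sigma_\bullet)$ of the expectation value counts a set of meandric systems. Their main theorem concerns $m(\sigma)=m(\id,\sigma)$, which is also the number of ways of writing $\sigma=\pi\rho^{-1}$ with $\pi,\rho$ noncrossing permutations. It states that
\[
m(\sigma)=C_p\,m(\sigma_1)\dotsm m(\sigma_p)
\]
when $\sigma$ has connected blocks $\sigma_1,\dotsc,\sigma_p$, where $C_p$ is the Catalan number. Together with cyclic invariance, this reduces the calculation to SIF permutations, which stabilize no nonempty proper interval. The reduction stops there, although SIF permutations have asymptotic density $1/e$ \cite{Callan}. The only infinite SIF families evaluated in \cite{BC} are the cyclic shifts, and finding a criterion for $m(\sigma)=0$ is described there as a difficult problem.

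We evaluate $m(\sigma)$ for all $\sigma$, and we determine what happens when the hypothesis $\sigma_\circ=\id$ is dropped.
\begin{itemize}
\item Section \ref{sec:faces} introduces \emph{balanced partitions}, which interpolate between the whole vertex set and the dominant Wick pairings. They are computed by a procedure which involves no choice.
\item Section \ref{sec:fact} contains the main result. For every $\sigma$, the meandric systems containing a prescribed arch form either the empty set or a product of smaller sets of the same kind (Theorem \ref{thm:fact}). The factors are indexed by intervals which $\sigma$ stabilizes up to one element. The resulting recursion gives $m(\sigma)$, and a necessary and sufficient condition for its vanishing, in $O(n^5)$ operations (Theorem \ref{thm:alg}).
\item Section \ref{sec:appl} gives applications. For SIF permutations, the bound $m(\sigma)\le C_n$ of \cite{BC} is replaced with the optimal one, the Motzkin number (Theorem \ref{thm:motzkin}). Polynomial time evaluation is extended to every fixed order in $1/N$, and to permutations $\sigma_\circ$ which rearrange a bounded number of intervals (Theorem \ref{thm:genus}).
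\item Section \ref{sec:hard} shows that for two arbitrary permutations, deciding $m(\sigma_\circ,\sigma_\bullet)\ne0$ is NP-complete and computing $m(\sigma_\circ,\sigma_\bullet)$ is \#P-complete (Theorem \ref{thm:hard}). Some restriction is thus necessary for a polynomial time solution, unless $\mathrm{P}=\mathrm{NP}$.
\end{itemize}

We know of no earlier general evaluation of $m(\sigma)$. The irreducible meandric systems of \cite{LZ}, which correspond to SIF permutations, were later studied through free probability by Nica \cite{Nica} and by Fukuda and Nechita \cite{FN}. Those works count systems by order or by number of loops, hence sum over $\sigma$. Our factors are inserted at crossings in the same way as in Belousov's prime factorization of a given open meander \cite{Belousov}. The point here is that the decomposition can be found from $\sigma$ and one arch, without knowing the meander.

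Hardness results are known for other families of invariants. Kunisky, Moore and Wein \cite{KMW} treat moments of symmetric Gaussian tensors. Cunha, Nascimento and Mary \cite{CNM} prove that the Cayley median problem for three permutations, which amounts to finding a dominant pairing of a rank three invariant, is NP-complete. Theorem \ref{thm:hard} concerns two single faces and exact planarity in both.

\emph{Notation.} We write $[a,b]=\{a,\dotsc,b\}$, which is empty if $b<a$, and $\Delta_k$ for the shift $i\mapsto i+k \bmod n$. The coarsest common refinement of two partitions is $\Pi_1\wedge\Pi_2$.

\section{Polynomials as pairs of faces}\label{sec:faces}

\subsection{Pairings and the $1/N$ expansion}

Let $X$ consist of $n$ white and $n$ black vertices. A \emph{pairing} is a partition of $X$ into black--white pairs, called \emph{arches}.

\begin{definition}
{\rm (Faces and systems).} A face is a cyclic word of distinct vertices whose colors alternate. A system is a pair of faces $(O_1,O_2)$, each containing all of $X$. It is aligned if both faces induce the same cyclic order on the white vertices.
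\end{definition}

The \emph{gaps} of a set $B$ in a face are the intervals strictly between cyclically consecutive elements of $B$. Two disjoint sets $A,B$ \emph{cross} if the face has a cyclic subword $aba'b'$ with $a,a'\in A$ and $b,b'\in B$. Equivalently, $A$ meets two gaps of $B$. A partition is \emph{noncrossing} if no two of its blocks cross.

The invariant $P_{\sigma_\circ,\sigma_\bullet}$ of \cite{BC} has a tensor $T$ at each white vertex and its conjugate at each black vertex. The indices $1,2$ are contracted alternately along $O_1$ and the indices $3,4$ alternately along $O_2$, where
\begin{equation}\label{eq:faces}
O_1=(1_\bullet\,1_\circ\,\dotsm\, n_\bullet\,n_\circ),\qquad
O_2=\bigl(\sigma_\bullet(1)_\bullet\,\sigma_\circ(1)_\circ\,\dotsm\,\sigma_\bullet(n)_\bullet\,\sigma_\circ(n)_\circ\bigr).
\end{equation}
Every system can be labeled in this way, and the aligned systems are those which can be labeled with $\sigma_\circ=\id$.

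For a pairing $M$, let $g_r(M)$ be the genus of the oriented surface obtained from a polygon with sides labeled by $O_r$ by gluing paired sides. It vanishes exactly when $M$ is noncrossing in $O_r$. For the Gaussian weight $e^{-N^2T\cdot\bar T}$, Wick's theorem gives \cite{BC}
\begin{equation}\label{eq:wick}
\langle P_{\sigma_\circ,\sigma_\bullet}\rangle=\sum_M N^{2-2g_1(M)-2g_2(M)}=\sum_{g\ge0}m_g(\sigma_\circ,\sigma_\bullet)\,N^{2-2g}.
\end{equation}
We call $M$ a \emph{solution} if it is noncrossing in both faces, so that $m=m_0$ counts the solutions. Drawing a solution above a line in the order $O_1$ and below it in the order $O_2$ produces the meandric system of \cite{BC}. The set of solutions for $(\id,\sigma)$ is denoted $\mathcal M_\sigma$.

\subsection{Heights and balanced partitions}

Give white vertices the charge $\eps=1$ and black vertices the charge $\eps=-1$. A set $A$ is \emph{neutral} if its total charge $\eps(A)$ is zero. For such a set, open $O_r$ anywhere into a linear order and define the \emph{height function}
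\[
h^r_A(x)=2\,\eps\bigl(\{y\in A: y<x\}\bigr)+\eps(x)\mathbf 1_A(x),\qquad x\in X.
\]
It is additive under disjoint unions of neutral sets. If $J$ is the interval of $O_r$ lying strictly after $x$ and before $x'\neq x$, then
\begin{equation}\label{eq:diff}
h^r_A(x')-h^r_A(x)=2\,\eps(A\cap J)+\eps(x)\mathbf 1_A(x)+\eps(x')\mathbf 1_A(x').
\end{equation}
In particular, moving the opening only adds a constant to $h^r_A$.

\begin{definition}
{\rm (Balanced partitions).} A partition of $X$ is balanced if its blocks are neutral and $h^r_A$ is constant on $B$, for $r=1,2$ and all blocks $A,B$, equal or not.
\end{definition}

\begin{lemma}\label{lem:nc}
A partition with neutral blocks which is noncrossing in both faces is balanced, and the colors alternate along each of its blocks in both faces. In particular, solutions are balanced.
\end{lemma}

\begin{proof}
Let $J$ be the gap between consecutive elements $x,x'$ of a block $B$. It is a union of blocks, so it is neutral and has even length. Hence $x$ and $x'$ have opposite colors, and \eqref{eq:diff} vanishes for $A=B$. Any other block $A$ is contained in $J$ or disjoint from it, so \eqref{eq:diff} vanishes for $A$ too.
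\end{proof}

The next lemma is an instance of the classical technique of partition refinement; see for example \cite{PT}.

\begin{lemma}\label{lem:refine}
If a partition $\Pi$ has a balanced refinement, it has one, denoted $\overline\Pi$, which all the others refine. In $O(n^2)$ operations one can compute $\overline\Pi$ or find that it does not exist.
\end{lemma}

\begin{proof}
Start with $\Pi$ as the current partition, and put its blocks in a queue. While the queue is nonempty, remove a set $A$ from it. If $A$ is not neutral, stop and report failure. Otherwise split each current block according to the values of $(h^1_A,h^2_A)$, and add the newly created blocks to the queue.

Let $\Lambda$ be a balanced refinement of $\Pi$. Suppose that it refines all partitions met so far. Then the next set $A$ is a union of blocks of $\Lambda$. So $A$ is neutral, and by additivity its heights are constant on the blocks of $\Lambda$. By induction the procedure does not fail, and $\Lambda$ refines its output.

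Conversely, if the procedure does not fail, every block of the output has been processed, so the output is balanced. The sets entering the queue are distinct and pairwise nested or disjoint, so there are fewer than $4n$ of them. Each is processed in $O(n)$ operations by radix sort.
\end{proof}

\section{Factorization on almost stabilized intervals}\label{sec:fact}

We fix $\sigma\in\Sym_n$ and consider the aligned system $(\id,\sigma)$.

\begin{definition}
{\rm (Almost stabilized intervals).} An interval $I\subset[2,n]$, possibly empty, is almost stabilized if $|\sigma(I)\setminus I|\le1$. Its contraction $\sigma_I\in\Sym_{|I|+1}$ is the following permutation of the ordered set $\{*\}\cup I$, in which $*$ comes first. For $t\in I$ we set $\sigma_I(t)=\sigma(t)$ if $\sigma(t)\in I$, and $\sigma_I(t)=*$ otherwise. The one remaining value is $\sigma_I(*)$.
\end{definition}

\begin{definition}
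{\rm (Admissible arches).} For $b\in[1,n]$ let $e_b=\{n_\circ,b_\bullet\}$. We call $b$ admissible if the procedure of Lemma \ref{lem:refine}, applied to the partition into $e_b$ and its complement, does not fail. Its output is then denoted $\Lambda_b$. The tiles of $b$ are the sets of white labels of the blocks of $\Lambda_b$ other than $e_b$.
\end{definition}

\begin{theorem}\label{thm:fact}
If $b$ is not admissible, no solution contains $e_b$. If $b$ is admissible, then $\Lambda_b$ is noncrossing in both faces, each tile is an interval $[i,j]\subset[1,n-1]$, and $[i+1,j]$ is almost stabilized. Moreover, restriction to the blocks is a bijection
\[
\{M\in\mathcal M_\sigma: e_b\in M\}\longrightarrow\prod_{[i,j]\text{ tile of }b}\mathcal M_{\sigma_{[i+1,j]}}.
\]
Consequently, for every permutation $\sigma$,
\begin{equation}\label{eq:rec}
m(\sigma)=\sum_{b\text{ admissible}}\ \ \prod_{[i,j]\text{ tile of }b} m\bigl(\sigma_{[i+1,j]}\bigr).
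\end{equation}
\end{theorem}

Balanced partitions can have crossings, and crossing blocks cannot in general be paired independently. The next two lemmas rule this out for $\Lambda_b$. We state them for arbitrary systems, as needed in Section \ref{sec:genus}.

\begin{lemma}\label{lem:white}
If two blocks of a balanced partition cross in $O_r$, then their sets of white vertices cross in $O_r$.
\end{lemma}

\begin{proof}
Let $A$ meet two gaps of $B$. By \eqref{eq:diff}, the intersection of $A$ with each gap of $B$ is neutral, so it contains a white vertex if it is nonempty. Thus we find $aba'b'$ in cyclic order with $a,a'\in A$ white and $b,b'\in B$. For the same reason, the two gaps of $A$ containing $b$ and $b'$ contain white vertices of $B$, which can replace $b$ and $b'$.
\end{proof}

\begin{lemma}\label{lem:key}
For $r=1,2$, let $\Pi_r$ be a partition which is noncrossing in $O_r$. Assume that the two faces induce the same cyclic order on the white vertices of each block of $\Pi_1$ and of each block of $\Pi_2$. Put $\Pi=\Pi_1\wedge\Pi_2$.

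If $\overline\Pi$ does not exist, no solution refines $\Pi$. If it exists, it is noncrossing in both faces and the faces induce an aligned system on each of its blocks. The solutions refining $\Pi$ are then exactly the unions of one solution from each of these systems.
\end{lemma}

\begin{proof}
Solutions are balanced, which proves the first claim. Assume that $\overline\Pi$ exists, and let two of its blocks $A,B$ cross in $O_1$. They lie in the same block of $\Pi_1$, because $\Pi_1$ is noncrossing. By Lemma \ref{lem:white} their white vertices cross in $O_1$, hence also in $O_2$ by the assumption. So $A$ and $B$ cross in $O_2$, and they lie in the same block of $\Pi_2$. The argument is symmetric. Therefore both faces define the same crossing graph on the blocks of $\overline\Pi$, and each component of this graph lies inside a block of $\Pi$.

Merge the blocks in each component. The resulting partition $\Lambda$ refines $\Pi$ and has neutral blocks. It is also noncrossing in both faces. Indeed, let $K,K'$ be distinct components and let $D\in K'$. Each block of $K$ lies in one gap of $D$, and two crossing blocks lie in the same gap. So $\bigcup K$ lies in one gap of $D$, and does not cross $D$. The same reasoning now places $\bigcup K'$ in one gap of $\bigcup K$.

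By Lemma \ref{lem:nc}, $\Lambda$ is balanced, so it refines $\overline\Pi$. Hence nothing was merged, and $\overline\Pi$ is noncrossing in both faces. Its blocks alternate by Lemma \ref{lem:nc}, so they carry systems, which are aligned by assumption. A solution refining $\Pi$ refines $\overline\Pi$, and restricts to a solution on each block. Conversely, arches in distinct blocks cannot cross, so solutions on the blocks can be chosen independently.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Let $\Pi_r$ consist of $e_b$ and its nonempty gaps in $O_r$. The function $h^r_{e_b}$ distinguishes the two gaps. So a balanced partition has $e_b$ as a block if and only if it refines $\Pi_1\wedge\Pi_2$. Thus $b$ is admissible exactly when $\overline{\Pi_1\wedge\Pi_2}$ exists, and this partition is then $\Lambda_b$. The system is aligned, so Lemma \ref{lem:key} applies. It remains to identify the systems induced on the blocks.

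Let $A\ne e_b$ be a block, and let $i\le j$ be its least and greatest white labels. Let $H_r$ be the interval of $O_r$ from $i_\circ$ to $j_\circ$, endpoints included. Since $A$ alternates, exactly one of its vertices lies outside $H_r$. It is black, and we call it $x_r$.

Any other block $B$ lies in one gap of $A$, so it is contained in $H_r$ or disjoint from it. Now $B$ contains a white vertex, and $H_1,H_2$ have the same white vertices. Hence $B\subset H_1$ if and only if $B\subset H_2$. Merge all these blocks with $A$ to form
\[
\widehat A=H_1\cup\{x_1\}=H_2\cup\{x_2\}.
\]
In $O_r$, each unmerged block lies in one of the two gaps of $A$ adjacent to $x_r$, and these are gaps of $\widehat A$. The new partition is therefore noncrossing in both faces. Its blocks are neutral and include $e_b$. By Lemma \ref{lem:nc} it is balanced, so it refines $\Lambda_b$. This forces $\widehat A=A$.

The tile of $A$ is thus $[i,j]$, and the induced faces are
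\[
\bigl(x_1\ i_\circ\ (i+1)_\bullet\ (i+1)_\circ\dotsm j_\bullet\ j_\circ\bigr),\qquad
\bigl(x_2\ i_\circ\ \sigma(i+1)_\bullet\ (i+1)_\circ\dotsm\sigma(j)_\bullet\ j_\circ\bigr).
\]
They have the same black vertices, so $I=[i+1,j]$ is almost stabilized. After renaming $x_1$ as $*_\bullet$ and $i_\circ$ as $*_\circ$, this is the system $(\id,\sigma_I)$.
\end{proof}

The recursion \eqref{eq:rec} is efficient because iterating it produces only quadratically many permutations.

\begin{theorem}\label{thm:alg}
For every $\sigma\in\Sym_n$, the number $m(\sigma)$ can be computed in $O(n^5)$ operations on integers of $O(n)$ bits. In particular, its vanishing can be decided in polynomial time.
\end{theorem}

\begin{proof}
Let $I$ be almost stabilized and let $J\subset I$ be an interval. For $t\in J$ we have $\sigma_I(t)\in J$ if and only if $\sigma(t)\in J$, and the two values then agree. So $J$ is almost stabilized by $\sigma_I$ if and only if it is by $\sigma$, and in that case $(\sigma_I)_J=\sigma_J$.

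Thus \eqref{eq:rec}, applied to $\sigma_I$, involves only values $m(\sigma_J)$ with $J\subsetneq I$. We tabulate them by increasing length, starting from $m(\sigma_\emptyset)=1$ and ending with $\sigma_{[2,n]}=\sigma$. There are $O(n^2)$ intervals, and each requires at most $n$ calls to Lemma \ref{lem:refine}. All values are at most $C_n\le4^n$.
\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{Permutations evaluated in one step}

\begin{corollary}\label{cor:prime}
Suppose that no interval of $[2,n-1]$ with at least two elements is almost stabilized by $\sigma$. Let $s_b$ be the number of two-element tiles of $b$. Then
\[
m(\sigma)=\sum_{b\text{ admissible}}2^{s_b}.
\]
In particular, $m(\sigma)=0$ if and only if no $b$ is admissible.
\end{corollary}

\begin{proof}
Each tile has one or two elements. The value of $m$ is $1$ on $\Sym_1$, and $2$ on both elements of $\Sym_2$.
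\end{proof}

The hypothesis holds for $\Delta_k$ with $2\le k\le n-2$. Pairing $i_\circ$ with $(b-i)_\bullet$ modulo $n$ gives a solution for each $b$, so all $n$ terms can be present.

It also holds for the cycle $(1\,5\,2\,8\,6\,4\,7\,3)$, whose expectation value is noted to be nonzero in \cite{BC}. Here the procedure fails for $3\le b\le 8$. For $b=1$ all tiles are singletons. For $b=2$ the only block with more than two vertices is $\{5_\circ,6_\circ,4_\bullet,6_\bullet\}$. The value is therefore $1+2=3$.

\subsection{The largest expectation value for SIF permutations}

The Motzkin numbers $\mu_0,\mu_1,\dotsc=1,1,2,4,9,21,51,127,323,\dotsc$ satisfy $\mu_n=\mu_{n-1}+\sum_{p+q=n-2}\mu_p\mu_q$. They are log-convex \cite{Aigner}, that is, $\mu_{k+1}/\mu_k$ is nondecreasing. Hence $\mu_{k+1}\ge2\mu_k$ for $k\ge1$, and
\begin{equation}\label{eq:lc}
\mu_x\mu_y\le\mu_z\,\mu_{x+y-z}\qquad\text{for }0\le z\le\min(x,y).
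\end{equation}
Bonzom and Combes proved that $m(\Delta_{\pm1})=\mu_n$. No SIF permutation does better.

\begin{theorem}\label{thm:motzkin}
The maximum of $m(\sigma)$ over the SIF permutations of $[1,n]$ is $\mu_n$.
\end{theorem}

\begin{proof}
Only the upper bound needs a proof. It is clear for $n\le2$, so we take $n\ge3$ and use induction. If $\sigma$ is SIF, so is each $\sigma_I$. Indeed, if $\sigma_I$ stabilized a nonempty proper interval, either this interval or its complement would be a nonempty interval of $I$ stabilized by $\sigma$.

For $a<c$ put
\[
t(a,c)=t(c,a)=\mu_{a-1}\,\mu_{c-a}\,\mu_{n-c}.
\]
Let $b$ be admissible. As $\sigma$ has no fixed point, we can write $\{b,\sigma^{-1}(b)\}=\{a,c\}$ with $a<c$. No block of $\Lambda_b$ crosses $e_b$ in either face, so each tile lies in $[1,a-1]$, $[a,c-1]$ or $[c,n-1]$. The recursion \eqref{eq:rec}, the induction hypothesis and \eqref{eq:lc} with $z=0$ give
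\begin{equation}\label{eq:t}
m(\sigma)\le\sum_{b=1}^n t\bigl(b,\sigma^{-1}(b)\bigr).
\end{equation}

Call the pairs $\{a,a+1\}$ and $\{1,n\}$ \emph{sides}, and the other pairs \emph{diagonals}. The sum of $t$ over all sides is $\mu_n$, by the Motzkin recursion. No side occurs twice in \eqref{eq:t}, since $\sigma$ would then stabilize $[a,a+1]$ or $[2,n-1]$. We will find numbers $u_1,\dotsc,u_n$ such that $t(a,c)-u_a-u_c$ is nonnegative on sides and nonpositive on diagonals. Each index occurs twice in \eqref{eq:t} and in two sides, so this yields
\[
m(\sigma)\le2\sum_a u_a+\sum_{\text{sides }\{a,c\}}\bigl(t(a,c)-u_a-u_c\bigr)=\mu_n .
\]

The sequence $d_a=t(a,a+1)=\mu_{a-1}\mu_{n-a-1}$ is log-convex. Set
\[
u_a=\tfrac12\min(d_{a-1},d_a)\quad(2\le a\le n-1),\qquad u_1=u_n=\mu_{n-2}-\tfrac12\mu_{n-3}.
\]
Everything is invariant under the reflection $a\mapsto n+1-a$, and $u_2=\mu_{n-3}/2$. The condition on sides holds, because $u_a+u_{a+1}\le d_a$ and $u_1+u_n\le2\mu_{n-2}\le\mu_{n-1}$.

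\emph{Diagonals with $2\le a<c\le n-1$.} Put $p=a-1\ge1$, $r=c-a\ge2$, $q=n-c\ge1$ and $t=\mu_p\mu_r\mu_q$. By the inequality of arithmetic and geometric means, it suffices to show that $d_{a'}d_{c'}\ge t^2$ for $a'\in\{a-1,a\}$ and $c'\in\{c-1,c\}$. By \eqref{eq:lc} with $z=1$, both $d_a$ and $d_{c-1}$ are at least $t$. Hence $d_{a-1}d_c\ge d_ad_{c-1}\ge t^2$. Next, \eqref{eq:lc} gives $\mu_{p+r}\ge\mu_p\mu_{r+1}\ge2\mu_p\mu_r$ and $2\mu_{r+q-1}\ge\mu_r\mu_{q+1}$. Therefore
\[
d_ad_c=\mu_p\,\mu_{r+q-1}\,\mu_{p+r}\,\mu_{q-1}\ge\mu_p^2\,\mu_r^2\,\mu_{q+1}\mu_{q-1}\ge t^2 .
\]
The bound on $d_{a-1}d_{c-1}$ follows by reflection.

\emph{The remaining diagonals.} By reflection it is enough to treat $\{1,c\}$. For $c=n-1$ we have $u_1+u_c=\mu_{n-2}=t(1,c)$. For $3\le c\le n-2$, \eqref{eq:lc} gives $t(1,c)\le2\mu_{n-3}$, so it suffices that
\[
u_c\ge\tfrac52\mu_{n-3}-\mu_{n-2}.
\]
The right side equals $1,1,\frac32,\frac32,\frac12$ for $n=5,\dotsc,9$. It is negative for $n\ge10$, since $\mu_8/\mu_7>5/2$. The left side is at least $2^{n-5}$, since $\mu_k\ge2^{k-1}$ for all $k$.
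\end{proof}

\subsection{Higher orders in $1/N$}\label{sec:genus}

A \emph{break} of a system is a white vertex whose next white vertex is not the same in the two faces. The number of breaks of \eqref{eq:faces} is the number of $i$ with $\sigma_\circ(i+1)\ne\sigma_\circ(i)+1$, all modulo $n$. Aligned systems have none.

\begin{theorem}\label{thm:genus}
For a system with $k$ breaks, the coefficient $m_g(\sigma_\circ,\sigma_\bullet)$ in \eqref{eq:wick} can be computed in time $n^{O(k+g+1)}$.
\end{theorem}

The proof sorts pairings by their topological type. This adapts the reduction of one-face maps to schemes by Chapuy, Marcus and Schaeffer \cite{CMS}. Given a face, we say that a pairing is \emph{planar along} $\Pi$ if it refines $\Pi$ and no two arches in the same block cross.

\begin{lemma}\label{lem:shape}
Let a face with $2n$ vertices be cut into $k\ge1$ intervals, called strips, and let $g\ge0$. In time $n^{O(k+g)}$ one can list a family of partitions, called shapes, with the following properties.
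\begin{enumerate}
\item[(a)] A shape has $O(k+g)$ blocks. Each block is neutral, alternates, and is a union of at most two intervals, each contained in a strip.
\item[(b)] A pairing has genus $g$ if and only if it is planar along some shape, and this shape is unique.
\item[(c)] If $g=0$, all shapes are noncrossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ have genus $g$. Call an arch \emph{trivial} if its feet lie in one strip and the vertices between them in that strip are paired among themselves without crossing. Delete all trivial arches, innermost first. This preserves the genus, and no remaining arch joins consecutive vertices of a reduced strip. The remaining arches split into \emph{bands}, namely the maximal families $\{x_1,y_1\},\dotsc,\{x_l,y_l\}$ such that $x_1\dotsm x_l$ and $y_l\dotsm y_1$ are intervals of reduced strips.

Suppose that there are $e\ge1$ bands. Keep one arch from each and glue the polygon. The result is a one-face map of genus $g$ with $e$ edges and $v=e+1-2g$ vertices. A vertex of degree one or two must have one of the $k$ cuts in a corner. Otherwise it would give an arch between consecutive vertices of a strip, or allow a band to be extended. Hence $2e\ge3v-2k$, and $e\le6g+2k$.

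Define a partition $\Pi(M)$ as follows. Each band contributes the blocks $\{x_1,y_1\}$, $\{x_l,y_l\}$ and $U\cup V$. Here $U$ and $V$ are the intervals of the original strips strictly between $x_1,x_l$ and between $y_l,y_1$. Empty or repeated blocks are omitted. The other blocks are the maximal intervals of strips left uncovered. The shapes are the partitions $\Pi(M)$, for all $M$ of genus $g$.

The pairing $M$ is planar along $\Pi(M)$, so the blocks are neutral. If $U,V$ are nonempty, the cyclic word $UV$ alternates because $x_l,y_l$ have opposite colors, as do $x_1,y_1$. This gives (a). Two blocks can cross only if they come from distinct bands whose arches cross, which gives (c).

For (b), let $M'$ be planar along $\Pi(M)$. Its arches inside an uncovered interval, inside some $U$ or inside some $V$ are trivial. Its arches from $U$ to $V$ are nested. Deleting the former therefore gives the reduced pairing of $M$ with the widths of its bands changed. No remaining arch joins consecutive vertices of a strip, so no trivial arch remains. Hence $M'$ has genus $g$, its bands have the same extreme arches as those of $M$, and $\Pi(M')=\Pi(M)$.

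To list the shapes, try every choice of at most $6g+2k$ quadruples $(x_1,x_l,y_l,y_1)$. If a choice defines a partition $\Pi$ with neutral alternating blocks, pick any $M$ planar along it. Keep $\Pi$ if $M$ has genus $g$ and $\Pi(M)=\Pi$, and remove duplicates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Sum over $g_1+g_2=g$, and apply Lemma \ref{lem:shape} to $O_r$ with one strip and genus $g_r$. For each pair of shapes $(\Pi_1,\Pi_2)$, we must count the pairings which are planar along $\Pi_r$ in $O_r$ for $r=1,2$.

Write each block of $\Pi_r$ in its cyclic order, starting at a black vertex, and concatenate these words into a face $O'_r$. Then $\Pi_r$ is noncrossing in $O'_r$, and the pairings to be counted are the solutions of $(O_1',O_2')$ which refine $\Pi_1\wedge\Pi_2$. Since $O'_r$ rearranges $O(g+1)$ intervals of $O_r$, the new system has $O(k+g+1)$ breaks.

Cut both new faces just after each break, or after one chosen white vertex if there is no break. The strips of the two faces then carry the same words of white vertices. In particular, both faces induce the same cyclic order on the white vertices of any two strips of either face.

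Apply Lemma \ref{lem:shape} again, to $O_r'$ with these strips and genus zero. Each solution refines exactly one pair of shapes $(\Pi'_1,\Pi'_2)$. The partition $\Pi_r\wedge\Pi_r'$ is noncrossing in $O_r'$, and each of its blocks lies within two strips. By Lemma \ref{lem:key}, the number of solutions refining all four partitions is zero or a product of values of $m$ on aligned systems. These are computed by Theorem \ref{thm:alg}.
\end{proof}

\section{Polynomials labeled by two permutations}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Given $\sigma_\circ,\sigma_\bullet\in\Sym_n$, deciding whether $m(\sigma_\circ,\sigma_\bullet)\neq0$ is NP-complete, and computing $m(\sigma_\circ,\sigma_\bullet)$ is \#P-complete.
\end{theorem}

We reduce from Boolean circuits with AND and NOT gates. For these, satisfiability is NP-complete and counting satisfying inputs is \#P-complete \cite{AB}. The reduction has three steps and passes through a more flexible problem.

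\begin{definition}
{\rm (Layers).} A layer on $X$ is a family of faces whose vertex sets partition $X$. A pairing is planar in the layer if each arch lies in one face and no two arches cross in a face. The number of pairings planar in each of the layers $L_0,\dotsc,L_s$ is denoted $Z(L_0,\dotsc,L_s)$.
\end{definition}

\subsection{From circuits to layers}

Crossing chords are used to encode pairwise exclusions in \cite{CNM}. We use them in the same way for clauses with two literals. Clauses with three literals require another construction.

\begin{lemma}\label{lem:circuit}
From a circuit one can construct in polynomial time layers $L_0,\dotsc,L_s$ such that $Z(L_0,\dotsc,L_s)$ is the number of satisfying inputs.
\end{lemma}

\begin{proof}
Take a variable for each input, and absorb NOT gates into literals. For an AND gate with input literals $x,y$, introduce new variables $z,z'$ and the clauses
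\[
\bar z\vee x,\qquad\bar z\vee y,\qquad\bar z'\vee x,\qquad\bar z'\vee\bar y,\qquad z\vee z'\vee\bar x .
\]
They hold if and only if $z=x\wedge y$ and $z'=x\wedge\bar y$. In that case the last clause has exactly one true literal. The output of the gate is $z$.

The faces of $L_0$ are called cells. Each variable has a cell with four vertices, whose two pairings encode its two values. Each three-literal clause has a cell with vertex set $\{0,1\}^3$, colored by parity and ordered as the Gray cycle
\[
\Gamma_1=(000,\ 001,\ 011,\ 010,\ 110,\ 111,\ 101,\ 100).
\]
Each of the three pairings which flip one fixed coordinate is noncrossing in $\Gamma_1$. Permuting coordinates gives faces $\Gamma_j=(U_jV_j)$, $j=1,2,3$, with the same property, where $U_j$ consists of the four vertices with $j$-th coordinate $0$.

Let $\ell$ be a literal. Let $(UV)$ be a face on the vertices of a cell other than that of $\ell$, with $U,V$ of positive even length. Name the vertices of the cell of $\ell$ as $y_1,\dotsc,y_4$, with alternating colors, so that $y_1$ has the color of the first letter of $U$ and $\ell$ is true for the arches $y_1y_2,\ y_3y_4$. The \emph{test} $(\ell,U,V)$ is the layer obtained from $L_0$ by replacing these two cells with the face
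\[
(U\,y_1y_2\,V\,y_3y_4).
\]
If $\ell$ is false, the arch $y_2y_3$ separates $U$ from $V$. So a pairing planar in $L_0$ is planar in the test exactly when two conditions hold: it is noncrossing in $(UV)$, and either $\ell$ is true or no arch joins $U$ to $V$.

For a clause $\ell\vee\ell'$, add the test $(\ell,U,V)$ in which $U,V$ are the two arches making $\ell'$ true. It enforces precisely this clause. For a clause $\ell_1\vee\ell_2\vee\ell_3$, add the three tests $(\ell_j,U_j,V_j)$ on its cell. If all three literals are false, each arch of the cell must preserve all three coordinates, which is impossible. If only $\ell_j$ is true, the flip of coordinate $j$ is the only possible pairing, and it passes all three tests.

Finally, add a layer in which the cell of the output literal is replaced with two faces of length two, namely the arches making that literal true. The pairings planar in all layers then correspond bijectively to the satisfying inputs.
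\end{proof}

\subsection{From many layers to two}

\begin{lemma}\label{lem:cable}
From layers $L_0,\dotsc,L_s$ one can construct in polynomial time two layers $L,L'$ with $Z(L,L')=Z(L_0,\dotsc,L_s)$.
\end{lemma}

\begin{proof}
Repeating a layer if necessary, assume that $s$ is even. Take copies $X^j$ of the vertex set, indexed by $j$ modulo $s+4$, and reverse the colors in the odd copies. The \emph{cable} $[j,j']$ is obtained from $L_0$ by replacing each black vertex $x$ with $x^jx^{j+1}\dotsm x^{j'}$ and each white vertex $y$ with $y^{j'}\dotsm y^{j+1}y^j$. Its words alternate, so they are faces.

Let $L$ consist of the cables $[0,s+1]$ and $[s+2,s+3]$. Let $L'$ consist of the cables $[s+1,s+2]$ and $[s+3,s+4]$, together with a copy of $L_j$ on $X^j$ for each $1\le j\le s$.

If $M$ is planar in $L_0,\dotsc,L_s$, its copies form a pairing planar in $L$ and $L'$, because the copies of an arch are nested in each cable. We show that every pairing planar in $L$ and $L'$ arises in this way. No two distinct copies share a cable in both layers. So such a pairing consists of pairings $M_j$ of the sets $X^j$. Each $M_j$ is planar in $L_0$, and also in $L_j$ if $1\le j\le s$. It remains to prove that they are equal.

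Fix a face $(1_\bullet1_\circ\dotsm p_\bullet p_\circ)$ of $L_0$, and let $M_j$ pair $i_\circ$ with $\pi_j(i)_\bullet$. We use the usual correspondence between noncrossing pairings and noncrossing partitions; see \cite{FN}. For every $j$, some cable contains the copies $j$ and $j+1$. They appear there as the consecutive segments
\[
i^j_\bullet\ i^{j+1}_\bullet\ i^{j+1}_\circ\ i^j_\circ,\qquad i=1,\dotsc,p.
\]
Draw the arches of $M_j$ inside a disc bounded by this face. Along the boundary of a region, segment $i$ is followed by an arch and then by segment $\pi_j(i)$. So the segments bordering a region form a cycle of $\pi_j$, visited in their cyclic order. An arch of $M_{j+1}$ stays in one region. Hence each cycle of $\pi_{j+1}$ is contained in a cycle of $\pi_j$.

Since $j$ runs around a cycle, all the $\pi_j$ have the same cycles as sets. Each cycle is visited in cyclic order, so the $\pi_j$ are equal.
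\end{proof}

\subsection{From two layers to two faces}

\begin{lemma}\label{lem:merge}
There is an absolute constant $\kappa\ge1$ such that, from two layers $L,L'$, one can construct in polynomial time a system with exactly $\kappa\,Z(L,L')$ solutions.
\end{lemma}

\begin{proof}
Let the layers have $2\nu\ge2$ vertices. Add to both of them $\nu$ new faces $(d_if_i)$, with $d_i$ white and $f_i$ black. This does not change $Z$. The enlarged vertex set $R$ has $2\nu$ white vertices. List the faces of $L$ as $F_1,\dotsc,F_\alpha$ and those of $L'$ as $G_1,\dotsc,G_\beta$, so that $F_i=G_i=d_if_i$ for $i\le\nu$. Write every face as a word ending with a black letter, $F_i=F_i'f_i$ and $G_j=G_j'\gamma_j$.

Introduce new black vertices $a_i,c_j,p,q$ and new white vertices $\bar a_i,\bar c_j,u,w$, and form the words
\begin{align*}
A&=a_1\bar a_1\dotsm a_\alpha\bar a_\alpha, &
\mathbf F&=a_1F_1'\,a_2F_2'\dotsm a_\alpha F_\alpha'\ f_\alpha\bar a_\alpha\dotsm f_2\bar a_2\,f_1\bar a_1,\\
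C&=c_1\bar c_1\dotsm c_\beta\bar c_\beta, &
\mathbf G&=c_1G_1'\,c_2G_2'\dotsm c_\beta G_\beta'\ \gamma_\beta\bar c_\beta\dotsm\gamma_2\bar c_2\,\gamma_1\bar c_1 .
\end{align*}
The system is
\[
O_1=(w\ C\ q\ u\ \mathbf F\ p),\qquad O_2=(w\ A\ p\ u\ \mathbf G\ q).
\]
Both words alternate, and the construction is symmetric in the two layers.

Fix a solution $M$, and call a set \emph{closed} if it is a union of arches of $M$. Closed sets are neutral, and each gap of an arch in either face is closed. Since $M$ is balanced, the level sets of $h^r_S$ are closed whenever $S$ is closed.

\emph{The partner of $w$.} Let $b$ be this partner, and let $D$ be the set of vertices lying after $w$ and before $b$ in both faces. It is closed, hence neutral. If $b=a_i$, then $D=\{a_1,\dotsc,a_{i-1}\}$, so $i=1$. Likewise $b=c_j$ forces $j=1$.

If $b\in F_i\cap G_j$, then $D$ contains $u$ but neither $p$ nor $q$. Its parts in $A$ and $C$ have charges $-i$ and $-j$. Thus
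\[
0=\eps(D)=1-i-j+\eps(D\cap R).
\]
If $i>\nu$, then $j>\nu$ and the right side is at most $1-2(\nu+1)+2\nu<0$. So $i\le\nu$. Then $j=i$, $b=f_i$ and $D\cap R=R\setminus\{f_1,\dotsc,f_i\}$. The right side is $1-i$, so $i=1$.

We have shown that $b\in\{p,c_1,f_1,q,a_1\}$. By symmetry we may assume that $b\in\{p,c_1,f_1\}$.

\emph{Separation of the faces.} In each case we find a closed set $S$. If $b=p$, take the gap $S=A$ in $O_2$. If $b=c_1$, take the gap $S=A\cup\{p,u\}$ in $O_2$. If $b=f_1$, then $\{\bar a_1,p\}$ is a gap in $O_1$, hence an arch, and we take its gap $S=A\setminus\{a_1,\bar a_1\}$ in $O_2$. Along $O_1$, these three sets read
\[
a_1\dotsm a_\alpha\,\bar a_\alpha\dotsm\bar a_1,\qquad
u\,a_1\dotsm a_\alpha\,\bar a_\alpha\dotsm\bar a_1\,p,\qquad
a_2\dotsm a_\alpha\,\bar a_\alpha\dotsm\bar a_2 .
\]
In all cases, for $i\ge2$, the vertices $a_i,\bar a_i$ are the only ones of $S$ at their height $h^1_S$. They therefore form an arch. These nested arches show that each $F_i$ with $i\ge2$ is closed.

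Consequently $R'=R\setminus F_1=G_2\cup\dotsb\cup G_\beta$ is closed. Open $O_2$ at $w$. For $j\ge2$, the height $h^2_{R'}$ equals $2j-3$ on $G_j$ and $2j-4$ on $c_j,\bar c_j$. It vanishes on all other vertices. So $G_j$ is closed for $j\ge2$, and $c_j\bar c_j$ is an arch for $j\ge3$.

\emph{Counting.} We have obtained a statement which is symmetric in the two layers, and so holds for every solution: the sets $F_i,G_j$ with $i,j\ge2$ are closed, and the pairs $a_i\bar a_i$, $c_j\bar c_j$ with $i,j\ge3$ are arches. The fourteen remaining vertices form a closed set $E$, on which the induced faces are
\[
(w\,c_1\bar c_1c_2\bar c_2\,q\,u\,a_1d_1a_2\bar a_2f_1\bar a_1\,p),\qquad
(w\,a_1\bar a_1a_2\bar a_2\,p\,u\,c_1d_1c_2\bar c_2f_1\bar c_1\,q).
\]
This system does not depend on $L,L'$. Let $\kappa$ be its number of solutions. The arches $wp$, $uq$, $d_1f_1$, $a_i\bar a_i$, $c_i\bar c_i$ ($i=1,2$) form one, so $\kappa\ge1$.

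The partition into $E$, the sets $F_i$ ($i\ge2$) and the arches $a_i\bar a_i$, $c_j\bar c_j$ ($i,j\geq3$) is noncrossing in $O_1$. The same holds in $O_2$ with the sets $G_j$ in place of the $F_i$. A solution is therefore an independent choice of a solution on $E$ and of a pairing of $R'$ planar in both layers. There are $\kappa\,Z(L,L')$ such choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Whether a pairing is a solution can be checked in polynomial time, so the two problems belong to NP and \#P respectively. Lemmas \ref{lem:circuit}, \ref{lem:cable} and \ref{lem:merge} turn a circuit into a system whose number of solutions is $\kappa$ times the number of satisfying inputs. Labeling this system as in \eqref{eq:faces} gives $\sigma_\circ$ and $\sigma_\bullet$.
\end{proof}

Every noncrossing perfect matching of a face joins opposite colors. It follows that it is also NP-complete to decide whether two labeled convex point sets have a compatible perfect matching in the sense of Aichholzer et al.\ \cite{Compatible}.

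\section*{Conclusion}

The invariants of \cite{BC} labeled by one permutation are evaluated at large $N$ by the recursion \eqref{eq:rec}, including the SIF case left open there. The reason is that crossings between balanced blocks can be detected on the white vertices alone, whose order is common to both faces. When this order is not common, arbitrary Boolean circuits can be encoded in the leading coefficient.

Our evaluation is recursive, and we do not give a closed formula for all $\sigma$. Two questions about Theorem \ref{thm:genus} also remain open. We do not know whether the exponent of $n$ can be made independent of $k$ and $g$, nor whether the full polynomial \eqref{eq:wick} is hard to compute when $\sigma_\circ=\id$.

\end{document}
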